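\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lb}[2]{[{#1}\,{}_{\lambda}\,{#2}]}
\newcommand{\pb}[2]{\{{#1}\,{}_{\lambda}\,{#2}\}}
\newcommand{\st}[1]{\par\medskip{\sf [#1].}}
\newcommand{\eop}{\hfill$\rule{2mm}{2mm}$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Quantum Current Algebras over Arbitrary Surfaces:}
\vspace{2ex}
\centerline{\Large\bf Vertex Algebras, Central Fields and Schwinger Terms}
\vspace{5ex}

\begin{center}
\begin{minipage}{5in}
\centerline{\large Abstract}
\vspace{2ex}
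Every Poisson current algebra with three generators that is associated
with a surface $F(S_1,S_2,S_3)=c$ is shown to have a quantization, the
parameter space being one dimensional. No condition is imposed on the
smooth function $F$. The quantization is an $\hbar$-adic vertex algebra
given by a universal formula in the derivatives of $F$, and $F$ lifts to
a central field. The first Schwinger term is the cofactor matrix of the
Hessian of $F$. Flat quantizations of smooth and of log canonical
surfaces, the center of the quantum algebra, and current algebras with
two generators are obtained as applications.
\end{minipage}
\end{center}

\section{Introduction}

Albeverio and Fei \cite{AF} related spaces of maps from a manifold $N$
into a surface $F(S)=c$ in $\Rb^3$, called 2-D current manifolds, to the
Poisson current algebras
\begin{equation}\label{af}
[S_i(x),S_j(y)]_{P.B.}=\epsilon_{ijk}\,
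\frac{\partial F}{\partial S_k}(S(x))\,\delta(x-y)\,,\qquad x,y\in N.
\end{equation}
(Repeated indices are summed, and a factor $1/2$ of \cite{AF} is absorbed
into $F$.) Their correspondence is general at the classical level. At the
quantum level they treat the sphere and the q-deformed sphere. The quantum
relations, and the quantum equation of the surface, contain products of
operator-valued distributions at one point, and these need a definition.

When $N$ is one dimensional such a definition is provided by vertex
algebras. The algebra (\ref{af}) is then a Poisson vertex algebra, and one
asks for a vertex algebra having it as classical limit
\cite{BD,Li,Ta}. For finitely many degrees of freedom the analogous problem
always has a solution \cite{Ko}. For currents there is no such general
theorem: Khan \cite{Kh} has recently found a Poisson vertex algebra with six
free generators that cannot be quantized. The obstructions lie in the
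third variational Poisson cohomology \cite{BN,Kh}.

Let us recall the positive results closest to our problem. The sphere leads to
the affine algebra of $sl_2$, whose Casimir field is central at the
critical level \cite{FF}. W-algebras at the critical level quantize the
Kleinian singularities \cite{Ar,GK}. Particular nonlinear algebras with
few generators are constructed in \cite{BDS,Fa}. Butson and Nair \cite{BN}
proved that for an affine symplectic variety the obstructions lie in the
fourth de Rham cohomology, so that a single smooth affine algebraic
surface with a symplectic form can be quantized. This does not cover
(\ref{af}), which is nowhere symplectic and whose rank drops at the
critical points of $F$. Its obstruction group is nonzero already for the
sphere.

In this paper we show that, for one dimensional $N$, the whole
correspondence can be quantized. For {\em every} smooth $F$, with arbitrary
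critical points, the algebra (\ref{af}) is the classical limit of an
$\hbar$-adic vertex algebra $V_F$ containing a central field
$C=F+O(\hbar^2)$. All operations of $V_F$ are given by one formula, which
in each order of $\hbar$ is polynomial in finitely many derivatives of $F$.
The proof rests on two steps. We deform the bracket together with its
Casimir, which changes the obstruction group. We then treat the derivatives
of $F$ as independent variables, so that the critical locus becomes a linear
subspace of codimension three. Local cohomology along this subspace shows
that the new obstruction group is zero.

Section 2 fixes notations and recalls the deformation theory that we use.
In section 3 we introduce the obstruction complex and prove the vanishing
theorem. Section 4 contains the main result, Theorem 2, and the first
quantum correction. In section 5 we quantize the current manifolds
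themselves and determine the center of $V_F$. Examples are discussed in
section 6, and section 7 contains some final remarks.

\section{Vertex Algebras and Deformations of Current Algebras}

Let $\Omega\subset\Rb^3$ be open. Let $\cA$ be a unital subalgebra of
$C^\infty(\Omega,\Cb)$ that contains the coordinates $S_i$ and is stable
under $\partial_i=\partial/\partial S_i$. The main cases are
$C^\infty(\Omega,\Cb)$ and $\Cb[S]$. We put
$$
\cV=\cA[S_i^{(k)}:\ i=1,2,3,\ k\ge1]
$$
and denote by $\partial$ the total derivative,
$\partial S_i^{(k)}=S_i^{(k+1)}$, $S_i^{(0)}=S_i$. The {\em weight} is the
grading in which $\cA$ has weight $0$, $S_i^{(k)}$ has weight $k$, and the
variable $\lambda$ below has weight $1$. For $F\in\cA$ we write $p=\nabla F$
and $H=(\partial_i\partial_jF)$. The algebra (\ref{af}) is the Poisson
vertex algebra $\cV$ with
\begin{equation}\label{pva}
\pb{S_i}{S_j}=\epsilon_{ijk}\,p_k\,.
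\end{equation}
The element $F$ is central for this bracket.

We use the description of vertex algebras in \cite{BK}. There are a product
$a\circ b$ (the normally ordered product) with a unit (the vacuum), a
derivation $\partial$ of this product, and a bracket
$\lb{a}{b}=\sum_j\lambda^ja_{(j)}b/j!$. The bracket is sesquilinear and
skew-symmetric and satisfies the Jacobi identity. Moreover
\begin{align}
a\circ b-b\circ a&=\int_{-\partial}^0\lb{a}{b}\,d\lambda\,,\label{qc}\\
(a\circ b)\circ c-a\circ(b\circ c)&=\sum_{j\ge0}
\frac{\partial^{j+1}a\circ(b_{(j)}c)+\partial^{j+1}b\circ(a_{(j)}c)}{(j+1)!}\,,
\label{qa}\\
\lb{a}{b\circ c}&=\lb{a}{b}\circ c+b\circ\lb{a}{c}
+\int_0^\lambda[\lb{a}{b}\,{}_\mu\,c]\,d\mu\,.\label{wick}
\end{align}
Each element $a$ defines an operator-valued formal distribution $\hat a(z)$,
and
$$
[\hat a(z),\hat b(w)]=\sum_j\frac1{j!}\,\widehat{a_{(j)}b}(w)\,
\partial_w^j\delta(z-w)\,.
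$$
Positive powers of $\lambda$ are thus Schwinger terms. We absorb the usual
factor $\sqrt{-1}$ into $\hbar$.

\st{Definition} A {\em quantum current algebra} over $F$ consists of a
$\Cb[[\hbar]]$-bilinear product and bracket on $\cV[[\hbar]]$, and an
element $C\equiv F$ mod $\hbar$, with the following properties. Each
$\cV[\hbar]/(\hbar^n)$ is a vertex algebra with vacuum $1$ and derivation
$\partial$. One has
\begin{equation}\label{lim}
a\circ b\equiv ab\ \ \mbox{mod }\hbar\,,\qquad
\lb{a}{b}\equiv\hbar\pb{a}{b}\ \ \mbox{mod }\hbar^2\,.
\end{equation}
Finally $C$ is central: $\lb{C}{a}=0$ for all $a$.
\medskip

For the rest of this section $\cA=\Cb[S]$. A {\em lift of order} $n\ge1$ is a
$\Cb[\hbar]$-bilinear vertex algebra structure on $\cV[\hbar]/(\hbar^{n+1})$,
not assumed to have a vacuum, with derivation $\partial$ and satisfying
(\ref{lim}). A {\em variational $k$-vector} is a skew-symmetric
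sesquilinear $k$-ary $\lambda$-bracket on $\cV$ that obeys the Leibniz
rule. It is determined by its values on the $S_i$, which are subject only to
skew-symmetry. These objects form a complex whose differential $d$ is defined
by (\ref{pva}), see \cite{DSK}.

We need the following three facts. They are consequences of
\cite[Thm.~6.12]{BDSHK} and \cite[Thm.~6.8]{BDSK}, and are established in
this form in \cite[\S2.3, Prop.~2.5 and its proof]{Kh}. See also \cite{BN}.

(L1) There is a lift of order $1$.

(L2) For a lift of order $n$, the Jacobiator of the bracket
$\hbar^{-1}\lb{\cdot}{\cdot}$, which is defined modulo $\hbar^n$, equals
$\hbar^{n-1}J$. Here $J$ is a variational $3$-vector and $dJ=0$. The lift
extends to order $n+1$ iff $J=0$.

(L3) Given a lift of order $n\ge2$ and a variational $2$-vector $\beta$,
there is a lift of order $n$, equal to the given one modulo $\hbar^n$, whose
bracket is the given bracket plus $\hbar^n\beta$.

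We call a lift {\em normal} if $1$ is a vacuum and every monomial
$y_1\cdots y_r$ in the variables $S_i^{(k)}$, $k\ge0$, is equal to the average
of $y_1\circ(y_2\circ(\cdots\circ y_r))$ over all orderings of the factors.

\st{Proposition 1} (i) A lift of order $n$ that is normal modulo $\hbar^n$
can be made normal without changing its bracket or its reduction modulo
$\hbar^n$.

(ii) A normal lift is determined by the brackets $\lb{S_i}{S_j}$. Its
structure constants depend polynomially on their coefficients.

\st{Proof} (i) Since $\partial1=0$, sesquilinearity gives $\lb{1}{a}=0$. The
operator $\rho(a)=1\circ a$ is invertible and commutes with $\partial$, and
(\ref{qa}) gives $\rho(a)\circ b=\rho(a\circ b)$. Hence $e=\rho^{-1}(1)$
satisfies $\partial e=0$ and $e\circ b=b$. By (\ref{qc}) it is a vacuum. Let
$\sigma$ send $1$ to $e$ and every other monomial to the averaged product of
its factors. Then $\sigma$ commutes with $\partial$ and is the identity modulo
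$\hbar^n$. Transport of the structure by $\sigma$ gives a normal lift. The
bracket is divisible by $\hbar$ and therefore does not change.

(ii) Suppose that both operations are known modulo $\hbar^m$. Write monomials
as averaged products. Formula (\ref{wick}), skew-symmetry and sesquilinearity
reduce any bracket to the $\lb{S_i}{S_j}$. Since brackets are divisible by
$\hbar$, this computes the bracket modulo $\hbar^{m+1}$ from operations known
modulo $\hbar^m$. Next, two ways of ordering and parenthesizing a list of
variables differ by terms containing a commutator or an associator. By
(\ref{qc}) and (\ref{qa}) these terms are now known modulo $\hbar^{m+1}$.
Averaging, we obtain $a\circ b-ab$ modulo $\hbar^{m+1}$ for all monomials
$a,b$. All steps are polynomial. \eop

Let $R=\Cb[F_\alpha:\ |\alpha|\ge1]$ be the polynomial ring in symbols for the
derivatives $\partial^\alpha F$, with $\partial_iF_\alpha=F_{\alpha+e_i}$. A
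{\em universal expression} is an element of $R[S_i^{(k)}:k\ge1][\lambda]$. It
can be evaluated on any $F$, and it is zero if it vanishes on all polynomials.

For an invertible affine map $g$ with linear part $\Lambda$ put
$F^g=(\det\Lambda)^{-1}F\circ g$. Then $g^*$ carries the bracket (\ref{pva})
of $F$ to that of $F^g$. We call a skew-symmetric matrix $B_k$ of universal
expressions, or a universal expression $C_k$ not containing $\lambda$,
{\em admissible} if it has degree $k+1$ in $F$, has weight $k$, and is
covariant:
$$
g^*B_{k,ij}(F)=\Lambda_{ia}\Lambda_{jb}B_{k,ab}(F^g)\,,\qquad
g^*C_k(F)=\det\Lambda\cdot C_k(F^g)\,.
$$
Skew-symmetry is meant in the sense of $\lambda$-brackets. We always take
$B_{0,ij}=\epsilon_{ijk}p_k$ and $C_0=F$.

\st{Proposition 2} Let $B_0,\dots,B_{n-1}$ be admissible. Suppose that every
polynomial $F$ has a normal lift of order $n$ with
$\lb{S_i}{S_j}=\sum_k\hbar^{k+1}B_{k,ij}$. Then $g^*$ is an isomorphism from
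the lift of $F$ to that of $F^g$. For $f,f'\in\Cb[S]$ and monomials $m,m'$ in
the $S_i^{(l)}$, $l\ge1$, the coefficients of $\hbar^k$ in $fm\circ f'm'$ and
in $\lb{fm}{f'm'}$ are finite sums
\begin{equation}\label{bidiff}
\sum c_{\alpha\alpha'}\,\partial^\alpha f\,\partial^{\alpha'}f'\,,
\end{equation}
where the $c_{\alpha\alpha'}$ are universal expressions of degree $k$ in $F$.
These coefficients raise the weight by $k$ and $k-1$ respectively.

\st{Proof} The map $g^*$ preserves normality, so the first assertion follows
from Proposition 1(ii). Give $\hbar$ degree $-1$ in $F$ and weight $-1$. The
recursion in that proposition is then homogeneous, which gives the degrees
and the weights. It also shows that the operations depend on $F$ only through
$\nabla F$.

Set $S=0$ in the coefficient of $\hbar^k$, keeping the $S^{(l)}$ with $l\ge1$.
We get a linear combination of terms
$$
\partial^\alpha f(0)\,\partial^{\alpha'}f'(0)\,
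F_{\alpha_1}(0)\cdots F_{\alpha_k}(0)\,\lambda^j\,m''\,.
$$
Covariance under dilations forces
$$
|\alpha|+|\alpha'|+|\alpha_1|+\dots+|\alpha_k|+\deg m+\deg m'=3k+\deg m''\,.
$$
As $\deg m''$ is bounded by the weight, only finitely many terms occur.
Covariance under translations gives the same formula at every point $S$. \eop

\section{The Obstruction Complex of a 2-D Current Manifold}

We first take $F\in\Cb[S]$. Let $\cT$ be the algebra of differential
polynomials in countably many test functions, one of which is called $u$. We
write $\int$ for the projection onto
$\mathfrak g=(\cV\otimes\cT)/\partial(\cV\otimes\cT)$. A skew-symmetric
$\lambda$-bracket induces a skew-symmetric bracket on $\mathfrak g$. Namely
$[\int fa,\int hb]$, for $f,h\in\cT$, is the integral of $h\lb{a}{b}f$ with
$\lambda$ replaced by $\partial$ acting on $f$.

In the same way variational $k$-vectors become alternating $k$-linear maps on
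$\mathfrak g$, and $d$ becomes the Chevalley--Eilenberg differential of the
Poisson bracket. We allow coefficients in $\Cb[u,u',\dots]$, and the
$0$-vectors are the integrals of elements of $\cV[u,u',\dots]$. Let $\iota$ be
the insertion of $\int uF$ in the first argument. Since $\int uF$ is central,
$d\iota+\iota d=0$ and $(d+\iota)^2=0$.

As usual (see \cite[Ch.~7]{Ol}, \cite{DSK}) we represent a $k$-vector $c$ by
$\frac1{k!}c(\Theta,\dots,\Theta)$, where $\Theta=\int\theta_iS_i$ and the
$\theta_i$ are odd test functions. Then $d+\iota$ is induced by an odd
derivation $D$, which makes sense with universal coefficients. Put
$$
\cK=R[S_i^{(k)}\ (k\ge1),\ \theta_i^{(k)},\ u^{(k)}\ (k\ge0)]\,,
\qquad\bar\cK=\cK/\partial\cK\,.
$$
Here $\theta_i^{(k)}$ has degree $1$, $u^{(k)}$ has degree $2$, and both have
weight $k$. For $r\in R$ we have $\partial r=S'\cdot\nabla r$. The derivation
$D$ commutes with $\partial$ and is given by
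\begin{equation}\label{D}
Dr=(p\times\theta)\cdot\nabla r\,,\quad
DS^{(k)}=\partial^k(p\times\theta)\,,\quad
D\theta=-\tfrac12H(\theta\times\theta)+u\,p\,,\quad Du=0\,.
\end{equation}
It satisfies $D^2=0$, preserves the weight and raises the degree in $F$ by
one.

An element of positive degree lies in $\partial\cK$ iff its variational
derivatives with respect to $\theta$ and $u$ vanish. Identities of positive
degree in $\bar\cK$ can therefore be checked on polynomials $F$. Our aim is to
prove $H^3(\bar\cK)=0$. We begin with the weight zero part $E=R[\theta,u]$ of
$\cK$, and write $\omega_j,\eta_j$ for elements of $R[\theta]$ of degree $j$.

\st{Proposition 3} $H^3(E)=0$. A cocycle $u\omega_2+u^2\omega_0$ in $E^4$ is
exact if $\omega_0$ lies in the ideal $(p)=(p_1,p_2,p_3)$.

\st{Proof} On $E$ we have $D=D_\pi+u\iota_p$, where $D_\pi$ does not contain
$u$ and $\iota_p=p_i\,\partial/\partial\theta_i$. The $p_i$ form a regular
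sequence, so the Koszul complex $(R[\theta],\iota_p)$ is exact in positive
degrees.

If $\omega_3+u\omega_1$ is a cocycle, then $\iota_p\omega_1=0$, so
$\omega_1=\iota_p\eta_2$. After subtracting $D\eta_2$ we may assume
$\omega_1=0$. Then $\iota_p\omega_3=0$, and hence $\omega_3=0$.

In degree four write $\omega_0=\iota_p\eta_1$ and subtract $D(u\eta_1)$. What
remains is a cocycle $u\omega_2$. Then $\iota_p\omega_2=0$, so
$\omega_2=\iota_p\eta_3$ and $u\omega_2=D\eta_3$. \eop

The elements $t_k=\partial^kF$, $k\ge1$, of $\cK$ are cocycles. Let $E[t]$ be
the polynomial ring over $E$ in variables $t_1,t_2,\dots$ with $Dt_k=0$, and
let $j:E[t]\to\cK$ be the natural chain map.

\st{Proposition 4} The map $j$ becomes a quasi-isomorphism after inverting
any nonempty subset of $\{p_1,p_2,p_3\}$.

\st{Proof} Suppose that $p_3$ is inverted. For each $k\ge1$ consider the
elements
$$
t_k,\ S_1^{(k)},\ S_2^{(k)};\qquad DS_1^{(k)},\ DS_2^{(k)},\ \theta_3^{(k)};
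\qquad D\theta_3^{(k)}\,.
$$
They have weight $k$. So they are $E$-linear in $S^{(k)},\theta^{(k)},u^{(k)}$,
up to polynomials in generators of smaller weight. The linear part is block
triangular, and its three diagonal blocks have determinants
$p_3,\ p_3^2,\ p_3$ up to sign. We may thus take these elements as new free
generators. The localized $\cK$ is then the tensor product of the localized
$E[t]$ with the free graded commutative algebra on
$S_1^{(k)},S_2^{(k)},\theta_3^{(k)}$ and their differentials. The latter has
cohomology $\Cb$. \eop

It remains to control the critical locus $p=0$. Write $R=\bar R[p]$ with
$\bar R=\Cb[F_\alpha:\ |\alpha|\ge2]$, and consider the local cohomology module
$$
\cM=R\Big[\frac1{p_1p_2p_3}\Big]\Big/\sum_{i<j}R\Big[\frac1{p_ip_j}\Big]\,.
$$
The differential $D$ extends to localizations, and hence to
$\cM\otimes E$ and $\cM\otimes\cK$ (tensor products over $R$). The module $\cM$
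is obtained freely from the class of $1/p_1p_2p_3$ by applying $\bar R$ and
the operators $\xi_i=\partial/\partial p_i$. So we identify $\cM$ with
$\bar R[\xi]$.

In this identification $p_i$ acts as $-\partial/\partial\xi_i$, and
$\partial_i$ acts as multiplication by $(H\xi)_i$ plus a derivation of the
coefficients in $\bar R$. Since $H$ is symmetric, (\ref{D}) gives for $h\in\cM$
\begin{equation}\label{lead}
Dh=(H\xi\times\theta)\cdot\nabla_\xi h+\mbox{terms of lower degree in }\xi\,.
\end{equation}
Thus to leading order $\xi$ moves like a point in the Poisson structure of the
quadratic function $Q_0/2$, where $Q_0=\xi\cdot H\xi$.

\st{Proposition 5} (i) A cocycle in $\cM\otimes E^1$ of degree at most $m$ in
$\xi$ is of the form $Dh$, with $h\in\cM$ of degree at most $m$. In particular
$H^1(\cM\otimes E)=0$.

(ii) For $r\in\bar R$ and $l\ge0$ there is a cocycle in $\cM$ of the form
$rQ_0^l+\mbox{terms of lower degree}$.

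\st{Proof} (i) Let $v\cdot\theta$ be the part of degree $m$ of the cocycle.
The terms containing $u$ in the cocycle condition give
$\mbox{div}_\xi v=0$. The leading terms quadratic in $\theta$ give
$$
\tfrac12(\theta\times\theta)\cdot
\big((\mbox{div}_\xi v)\,H\xi-\nabla_\xi(v\cdot H\xi)\big)=0\,.
$$
So $v\cdot H\xi$ does not depend on $\xi$, and is therefore zero.

We now use differential forms in $\xi$ with coefficients in $\bar R[\xi]$, and
put $f=Q_0/2$. The equations $H\xi=0$ have codimension three in the space of
pairs $(H,\xi)$. So the components of $H\xi$ form a regular sequence, and every
$2$-form killed by $d_\xi f\wedge$ is a multiple of $d_\xi f$.

We claim that a homogeneous $1$-form $\alpha$ with
$d_\xi f\wedge d_\xi\alpha=0$ is of the form $d_\xi h+k\,d_\xi f$. Indeed
$d_\xi\alpha=d_\xi f\wedge\alpha'$, where $\alpha'$ has smaller degree and
$d_\xi f\wedge d_\xi\alpha'=0$. By induction $\alpha'=d_\xi h'+k'd_\xi f$. Then
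$\alpha+h'd_\xi f$ is closed, hence exact, which proves the claim.

Let $\omega$ be the contraction of $v$ with the volume form. From
$v\cdot H\xi=0$ we get $\omega=d_\xi f\wedge\alpha$, and
$\mbox{div}_\xi v=0$ says that $d_\xi f\wedge d_\xi\alpha=0$. Hence
$v=\nabla_\xi h\times H\xi$ for some $h$ homogeneous of degree $m$. By
(\ref{lead}), subtracting $Dh$ lowers the degree of the cocycle. We conclude
by induction on $m$.

(ii) By (\ref{lead}) the cocycle $D(rQ_0^l)$ has degree less than $2l$. Now
apply (i). \eop

We turn to $\cM\otimes\cK^0=\bar R[\xi,S',S'',\dots]$. Introduce the series
$$
y(s)=\sum_{k\ge1}S^{(k)}\frac{s^k}{k!}\,,\qquad
\theta(s)=\sum_{k\ge0}\theta^{(k)}\frac{s^k}{k!}\,,\qquad
\tfrac12\,y(s)\cdot Hy(s)=\sum_{k\ge2}Q_k\frac{s^k}{k!}\,,
$$
and put $Q_1=\xi\cdot HS'$. Note that $Q_2=S'\cdot HS'$. Let $D_0$ be the
$\bar R$-linear derivation defined by
$$
D_0\xi=H\xi\times\theta\,,\qquad D_0\,y(s)=Hy(s)\times\theta(s)\,.
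$$

\st{Proposition 6} The kernel of $D_0$ on $\bar R[\xi,S',S'',\dots]$ is
$\bar R[Q_0,Q_1,Q_2,\dots]$.

\st{Proof} The $Q_k$ are clearly in the kernel. For the converse it is enough
to consider the variables $\xi,S',\dots,S^{(\ell)}$ and the map
$q=(Q_0,\dots,Q_{\ell+1})$, for each $\ell\ge1$.

We first work over an algebraic closure $\Kb$ of the fraction field of
$\bar R$, where $H$ is invertible. The maps $v\mapsto Hv\times e$,
$e\in\Kb^3$, form the Lie algebra of $SO(H)$. So the kernel of $D_0$ consists
of the invariants of the connected group $\Gamma=SO(H,\Kb[s]/s^\ell)$. This
group acts on $w=y(s)/s$ mod $s^\ell$, and on $\xi$ through reduction mod $s$.

The map $q$ is surjective. Choose $S'\ne0$ with the prescribed $Q_2$, and solve
$Q_{k+1}=(k+1)S^{(k)}\cdot HS'+\dots$ successively for $k\ge2$. A vector $\xi$
with prescribed $Q_0$ and $Q_1$ exists whether or not $S'$ is isotropic.

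The fibres on which $Q_2\ne0$ and $Q_0Q_2\ne Q_1^2$ are single orbits. By
Witt's theorem over the local ring $\Kb[s]/s^\ell$, the group $\Gamma$ is
transitive on the vectors $w$ of a given invertible norm. The stabilizer of
$w$ maps onto the rotation group of the plane orthogonal to $S'$. That group is
transitive on the vectors $\xi$ with the given $Q_0$ and $Q_1$.

An invariant polynomial is therefore a rational function of $q$, and it has no
poles because $q$ is surjective. (This is Igusa's criterion, see \cite{PV}.)
So an element of the kernel with coefficients in $\bar R$ is $P(q)$ for a
unique polynomial $P$. By linear algebra the coefficients of $P$ lie in the
fraction field of $\bar R$.

Suppose that a prime $\varpi\in\bar R$ occurs in a denominator of $P$.
Clearing denominators and reducing, we find that the $Q_k$ are algebraically
dependent over the fraction field of $\bar R/(\varpi)$. But the $2\times2$
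minors of $H$ have no common factor, so $H$ has rank at least two over this
field. Then $\nabla_\xi Q_0=2H\xi$ and $\nabla_\xi Q_1=HS'$ are linearly
independent. For $k\ge1$, $Q_{k+1}$ depends only on $S',\dots,S^{(k)}$, and
its gradient in $S^{(k)}$ is $(k+1)HS'\ne0$. The Jacobian matrix of $q$ thus
has full rank, a contradiction. \eop

\st{Proposition 7} The map $H^0(\cM\otimes E)[t]\to H^0(\cM\otimes\cK)$
induced by $j$ is surjective.

\st{Proof} We work in a fixed weight. Define the {\em leading part} of an
element by taking first the terms of highest degree in $\xi$, and among these
the terms of lowest degree in $S',S'',\dots$. The second degree is bounded by
the weight, so induction on leading parts is possible.

For $l\ge1$ we have $\partial^lp=HS^{(l)}+\dots$, where the dots stand for
terms of degree at least two in $S',S'',\dots$ with coefficients in $\bar R$.
Multiplication by $p$ lowers the degree in $\xi$. Hence (\ref{D}) and
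(\ref{lead}) show that the leading part of a cocycle is killed by $D_0$. By
Proposition 6 it lies in $\bar R[Q_0,Q_1,\dots]$.

In the same way $t_k=p\cdot S^{(k)}+Q_k+\dots$ for $k\ge2$, the dots now having
degree at least three. So multiplication by $t_k$ multiplies leading parts by
$Q_k$. The element $t_1$ acts as $-\tau$, where $\tau=S'\cdot\nabla_\xi$. By
Proposition 5(ii), every nonzero element
\begin{equation}\label{span}
r\,\tau^i(Q_0^l)\,Q_2^{n_2}Q_3^{n_3}\cdots\,,\qquad r\in\bar R,
\end{equation}
is thus the leading part of a cocycle in the image of our map.

Since $\tau Q_0=2Q_1$ and $\tau Q_1=Q_2$, we have
$$
\tau^i(Q_0^{l+i})=2^i\,\frac{(l+i)!}{l!}\,Q_0^lQ_1^i
+\mbox{terms of lower degree in }Q_1\,.
$$
By induction on $i$ the elements (\ref{span}) span $\bar R[Q_0,Q_1,\dots]$.
They are homogeneous for both degrees and for the weight. The leading part of
any cocycle can therefore be removed by subtracting an element of the image,
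and the process ends after finitely many steps. \eop

\st{Theorem 1} $H^3(\cK)=0$ and $H^3(\bar\cK)=0$.

\st{Proof} Let $\cQ$ be the mapping cone of $j$. Its terms are free
$R$-modules, so there is an exact sequence of complexes
$$
0\to\cQ\to\bigoplus_i\cQ\Big[\frac1{p_i}\Big]\to
\bigoplus_{i<k}\cQ\Big[\frac1{p_ip_k}\Big]\to
\cQ\Big[\frac1{p_1p_2p_3}\Big]\to\cM\otimes\cQ\to0\,.
$$
The three middle complexes are acyclic by Proposition 4. Hence
$H^3(\cQ)\cong H^0(\cM\otimes\cQ)$. In the exact sequence
$$
H^0(\cM\otimes E)[t]\to H^0(\cM\otimes\cK)\to H^0(\cM\otimes\cQ)\to
H^1(\cM\otimes E)[t]
$$
the first map is onto by Proposition 7, and the last group is zero by
Proposition 5. So $H^3(\cQ)=0$. As $H^3(E[t])=0$ by Proposition 3, we get
$H^3(\cK)=0$.

In positive degrees $\partial$ is injective on $\cK$. The sequence
$$
H^3(\cK)\to H^3(\bar\cK)\to H^4(\cK)\stackrel{\partial}{\to}H^4(\cK)
$$
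is therefore exact. It remains to show that $\partial$ is injective on the part
of $H^4(\cK)$ of each weight $m$.

Let $m=0$. Consider the homomorphism $\cK\to\bar R[u,u',\dots]$ that kills
$p$ and all $S^{(k)}$ and $\theta^{(k)}$. By (\ref{D}) it kills the image of
$D$. It sends $\partial(u\omega_2+u^2\omega_0)$ to $2uu'\omega_0$ mod $(p)$.
So if $\partial(u\omega_2+u^2\omega_0)$ is exact, then $\omega_0\in(p)$, and
Proposition 3 applies.

Let $m\ge1$. Define an $R$-linear derivation $L$ by
$Lx^{(k)}=k(k-1)x^{(k-1)}$ for $x=S_i,\theta_i,u$. On generators one finds
$[L,\partial]=2W$, where $W$ is the weight operator. Hence $[L,D]$ commutes
with $\partial$. It vanishes on $E$ and on $S'$, so it is zero, and $L$ acts
on cohomology. If a class $\eta$ of weight $m$ satisfies $\partial\eta=0$, then
$$
\partial L^k\eta=-k(2m-k+1)L^{k-1}\eta\,.
$$
The coefficient is nonzero for $1\le k\le m+1$, and $L^{m+1}\eta=0$ because its
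weight is negative. Descending in $k$ we obtain $\eta=0$. \eop

\st{Remark 1} Propositions 3 and 5 use the division lemma and the relative
Poincar\'e lemma of singularity theory \cite{Br}. For the ordinary Poisson
cohomology of these brackets, computed with such tools, see \cite{Pi}. Over a
field, Proposition 6 is a variant of the theorem of Ra\"{\i}s and Tauvel
\cite{RT} on invariants of truncated current algebras.

\section{Quantization of Current Algebras with Three Generators}

\st{Theorem 2} There are admissible universal expressions $B_k,C_k$, $k\ge1$,
with the following property. For every $\cA$ and every $F\in\cA$ there is a
quantum current algebra $V_F$ over $F$ with
\begin{equation}\label{main}
\lb{S_i}{S_j}=\hbar\,\epsilon_{ijl}\,\partial_lF+
\sum_{k\ge1}\hbar^{k+1}B_{k,ij}\,,\qquad
C=F+\sum_{k\ge1}\hbar^kC_k\,.
\end{equation}
In each order of $\hbar$ its product and bracket are given by universal
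bidifferential operators (\ref{bidiff}). The construction is covariant under
affine maps.

\st{Proof} We first consider polynomials $F$ and prove the following statement
by induction on $n\ge1$.

{\em There are admissible $B_k,C_k$, $k<n$, such that every $F$ has a normal
lift of order $n$ with $\lb{S_i}{S_j}=\sum_{k<n}\hbar^{k+1}B_{k,ij}$, whose
obstruction $J$ is zero and in which $C=\sum_{k<n}\hbar^kC_k$ is central.}

For $n=1$ this follows from (L1) and Proposition 1, because (\ref{pva}) is a
Poisson vertex bracket with central element $F$.

Assume the statement for $n$. By (L2), (L3) and Proposition 1(i), each lift
extends to a normal lift of order $n+1$ with the provisional value $B_n=0$.
Let $[\ ,\ ]$ be the bracket induced on
$\mathfrak g[\hbar]/(\hbar^{n+1})$ by $\hbar^{-1}\lb{\cdot}{\cdot}$, and put
$U=\int uC$. Modulo $\hbar^{n+1}$ we have
\begin{align}
[a,[b,c]]-[b,[a,c]]-[[a,b],c]&=\hbar^nJ(a,b,c)\,,\label{J}\\
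[U,a]&=\hbar^nZ(a)\,.\label{Z}
\end{align}
Here $J$ is a variational $3$-vector with $dJ=0$, by (L2). The map $Z$ is
linear in $u$. It is a variational $1$-vector, since the coefficient of
$\hbar^{n+1}$ in $\lb{C}{\cdot}$ is a derivation by (\ref{wick}).

Putting $a=U$ in (\ref{J}) gives
$$
(\iota J)(b,c)=Z([b,c])-[b,Z(c)]-[Z(b),c]=-(dZ)(b,c)\,.
$$
Putting $a=U$ in (\ref{Z}) gives $\iota Z=0$, by skew-symmetry. Hence
$(d+\iota)(J+Z)=0$.

By Proposition 2, the values of $J$ and $Z$ on the generators are universal
expressions. So $J+Z$ is a cocycle in $\bar\cK^3$. It has weight $n$ and degree
$n+2$ in $F$. It is also invariant under $GL_3$, which acts on $\cK$ so that
$S^{(k)}$ is a vector, $\theta^{(k)}$ is a covector, $F$ transforms into $F^g$,
and $uF$ is a scalar. This action is rational and commutes with $D$ and
$\partial$. By Theorem 1,
\begin{equation}\label{prim}
J+Z=-D\Big(\beta-\int u\gamma\Big)\,,
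\end{equation}
where $\beta$ is a universal $2$-vector and $\gamma\in\cK^0$. We project to
weight $n$, to degree $n+1$ in $F$, and to the $GL_3$-invariants. Then $\beta$
and $\gamma$ are admissible.

Now set $B_n=\beta$ and $C_n=\gamma$. By (L3) and Proposition 1(i) there is a
normal lift of order $n+1$ whose bracket is the provisional one plus
$\hbar^{n+1}\beta$. From (\ref{J}) and (\ref{Z}) we see that $J$ is replaced by
$J+d\beta$ and $Z$ by $Z+\iota\beta-d\int u\gamma$. Both vanish by
(\ref{prim}). This completes the induction.

The lifts so obtained are compatible, and define $V_F$ for polynomial $F$. For
general $\cA$ and $F$ we define the operations by the same formulae
(\ref{bidiff}). In each order of $\hbar$, every axiom is a polynomial identity
in the $S^{(k)}$, $k\ge1$, and in finitely many derivatives of $F$ and of the
coefficient functions of the arguments. The same is true of the centrality of
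$C$ and of covariance. Any finite jet at a point is the jet of a polynomial, so
these identities hold in general. \eop

\st{Remark 2} The operations of $V_F$ depend only on $\nabla F$, and $\nabla F$
can be read off from (\ref{main}). So $F\mapsto V_F$, with its distinguished
generators, is one to one up to additive constants. The formulae also make
sense when $\nabla F$ is replaced by any $(f_1,f_2,f_3)$ with
$\partial_if_j=\partial_jf_i$. Hence all Poisson current algebras called
integrable in \cite{AF} are quantized, for one dimensional $N$.

\st{Proposition 8} Let $G$ be the cofactor matrix of the Hessian,
$G_{ij}=\frac12\epsilon_{iab}\epsilon_{jcd}H_{ac}H_{bd}$. Then
\begin{equation}\label{schw}
\lb{S_i}{S_j}=\hbar\,\epsilon_{ijk}\,\partial_kF+
\hbar^2\big(\lambda+\tfrac12\partial\big)G_{ij}+O(\hbar^3)\,,\qquad
C=F+O(\hbar^2)\,.
\end{equation}

\st{Proof} By the first fundamental theorem of invariant theory, $B_{1,ij}$ is
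a combination of contractions of two tensors $\epsilon$ with derivatives of two
factors $F$ and with one factor $\lambda$ or $S'$. A contraction vanishes if
two indices of one $\epsilon$ meet the same $F$. So each $\epsilon$ must carry
one of the free indices, and only $\lambda G_{ij}$ and $\partial G_{ij}$ can
occur. Skew-symmetry gives $B_1=\nu(\lambda+\frac12\partial)G$ with a constant
$\nu$. In $C_1$ all three indices of an $\epsilon$ would meet two factors $F$,
so $C_1=0$.

To find $\nu$ take $F=\frac12S_jS_j$. Then $G$ is the unit matrix, and
(\ref{wick}) gives
$$
\lb{S_i}{S_j\circ S_j}=\hbar^2\lambda\,
(2\nu S_i+\epsilon_{ijk}\epsilon_{kjl}S_l)+O(\hbar^3)
=2(\nu-1)\hbar^2\lambda S_i+O(\hbar^3)\,.
$$
Since $C$ is central, $\nu=1$. \eop

\st{Remark 3} On a regular real level surface of $F$ one has
$p\cdot Gp=K|p|^4$, where $K$ is the Gaussian curvature. The normal component
of the first Schwinger term thus measures the curvature of the surface.

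\st{Corollary} Let $\Omega'\subset\Rb^2$ be open. For every
$\varphi\in C^\infty(\Omega')$, the current algebra with two generators and
$\pb{S_1}{S_2}=\varphi(S_1,S_2)$, $\pb{S_i}{S_i}=0$, is the classical limit of
an $\hbar$-adic vertex algebra. The same holds for polynomials $\varphi$ over
$\Cb[S_1,S_2]$.

\st{Proof} Take $\cA=C^\infty(\Omega')[S_3]$ or $\Cb[S]$, and $F=S_3\varphi$.
A dilation $g$ of $S_3$ satisfies $F^g=F$, so it is an automorphism of $V_F$.
The elements fixed by all such dilations are those containing no $S_3^{(k)}$,
$k\ge0$. They form a vertex subalgebra with the required limit. \eop

\section{Quantum Current Manifolds}

The functions on the current manifold of the surface $M=\{F=c\}$ are described
by the Poisson vertex algebra
$$
\cV_M=\cV/(F-c,\ \partial F,\ \partial^2F,\dots)\,.
$$
Its quantum counterpart is obtained by imposing the equation $C=c$. Let $V_M$
be the quotient of $V_F$ by the $\hbar$-adic closure of
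$\sum_{k\ge0}\partial^k(C-c)\circ V_F$.

\st{Theorem 3} Suppose that one of the following conditions holds.

(i) $\cA=C^\infty(\Omega,\Cb)$, $F$ is real-valued and $c$ is a regular value.

(ii) $\cA=\Cb[S]$, $F$ is not constant and the pair $(\Cb^3,M)$ is log
canonical.

\noindent Then $V_M$ is an $\hbar$-adic vertex algebra, it is topologically
free over $\Cb[[\hbar]]$, and its classical limit is $\cV_M$.

\st{Proof} Let $z$ be central. By (\ref{qc}), (\ref{qa}) and (\ref{wick}),
$$
a\circ(z\circ b)=z\circ(a\circ b)\,,\qquad \lb{a}{z\circ b}=z\circ\lb{a}{b}\,.
$$
So the operators $\rho_k$ of multiplication by $\partial^k(C-c)$ commute. The
sum of their images is a $\partial$-stable left ideal, hence an ideal.

We claim that $F-c,\partial F,\partial^2F,\dots$ is a regular sequence in
$\cV$. In case (i), $F-c$ is not a zero divisor and
$\cA/(F-c)=C^\infty(M,\Cb)$. For $k\ge1$, $\partial^kF$ equals $p\cdot S^{(k)}$
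plus terms in the earlier variables. The $p_i$ generate the unit ideal of
$C^\infty(M,\Cb)$, so $\partial^kF$ is not a zero divisor modulo the preceding
elements. In case (ii) we use Musta\c{t}\u{a}'s theorem \cite{Mu}: the pair is
log canonical iff the $m$-th jet scheme of $M$ has dimension at most $2(m+1)$
for all $m$. This scheme is defined by the first $m+1$ elements of our sequence
in $3(m+1)$ variables, which proves the claim.

An endomorphism of a free $\Cb[\hbar]/(\hbar^n)$-module that is injective
modulo $\hbar$ has a free cokernel. We apply this successively to
$\rho_0,\rho_1,\dots$ on $V_F/\hbar^n$. The direct limit of the quotients is
flat, hence free, and its reduction modulo $\hbar$ is $\cV_M$. The inverse
limit over $n$ is $V_M$. \eop

Condition (ii) includes the smooth surfaces and the surfaces with Kleinian,
simple elliptic or cusp singularities. The next result shows that the field $C$
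accounts for the whole center. For the sphere it is the case $sl_2$ of the
theorem of Feigin and Frenkel \cite{FF}.

\st{Theorem 4} Let $\cA=\Cb[S]$ and suppose that $p_1,p_2,p_3$ have no common
factor, as happens when the critical points of $F$ are isolated. Then the
center of $V_F$ is $\Cb[C,\partial C,\partial^2C,\dots][[\hbar]]$, with
algebraically independent generators.

\st{Proof} The lowest coefficient $z_0$ of a central element is Poisson
central, that is, $Dz_0=0$. The proof of Proposition 4 applies to our $F$ for
each $i$ with $p_i\ne0$. It shows that $z_0$ is a polynomial in
$t_1,t_2,\dots$ whose coefficients $h$ lie in $\Cb[S][1/p_i]$ and satisfy
$\nabla h\times p=0$. The $t_k$ are algebraically independent over $\Cb(S)$, so
these coefficients do not depend on $i$. As the $p_i$ have no common factor,
they are polynomials.

For the same reason $\nabla h=h_1p$ with a polynomial $h_1$ of smaller degree.
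Taking the curl gives $\nabla h_1\times p=0$. By induction $h_1\in\Cb[F]$, and
hence $h\in\Cb[F]$. So $z_0$ is a polynomial in $F,\partial F,\dots$. We
subtract the same polynomial in $C,\partial C,\dots$ and continue with the next
order of $\hbar$. Algebraic independence holds already modulo $\hbar$. \eop

\section{Quantum Algebras on Some Special Current Manifolds}

Give $S_i^{(k)}$ a degree $w_i>0$, and let $F$ be a polynomial of degree at
most $w_0$. By covariance under diagonal matrices, the coefficient of $\hbar^k$
in the product or bracket of $a$ and $b$ has degree at most
\begin{equation}\label{deg}
\deg a+\deg b-k(w_1+w_2+w_3-w_0)\,.
\end{equation}
If $w_0<w_1+w_2+w_3$, as for the Kleinian singularities, all series terminate.
One can then set $\hbar=1$ and obtain an ordinary vertex algebra.

a). For the sphere, $F=\frac12(S_1^2+S_2^2+S_3^2)$, formulae (\ref{schw}) and
(\ref{deg}) give exactly
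$$
\lb{S_i}{S_j}=\hbar\,\epsilon_{ijk}S_k+\hbar^2\lambda\,\delta_{ij}\,.
$$
This is the affine algebra of $sl_2$ at the critical level. The computation in
Proposition 8 shows that no other level makes $S_j\circ S_j$ central.

b). The q-deformed sphere of \cite{AF} corresponds to
$$
F=\frac12\Big(S_1^2+S_2^2+\frac{\sinh^2\gamma S_3}{\gamma\sinh\gamma}\Big)\,,
\qquad\gamma\in\Rb\setminus\{0\}\,.
$$
Up to terms $O(\hbar^3)$ we find
$$
\lb{S_1}{S_2}=\hbar\,\frac{\sinh2\gamma S_3}{2\sinh\gamma}\,,\qquad
\lb{S_2}{S_3}=\hbar S_1\,,\qquad\lb{S_3}{S_1}=\hbar S_2\,,
$$
$$
\lb{S_1}{S_1}=\lb{S_2}{S_2}=\hbar^2\big(\lambda+\tfrac12\partial\big)
\frac{\gamma\cosh2\gamma S_3}{\sinh\gamma}\,,\qquad
\lb{S_3}{S_3}=\hbar^2\lambda\,.
$$
The Schwinger terms now depend on the fields. Theorem 2 completes these
relations to all orders, and Theorem 3 applies for $c>0$.

c). For the paraboloid, $F=\frac12(S_1^2+S_2^2-S_3)$, take
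$(w_1,w_2,w_3)=(1,1,2)$. The only correction to the brackets of the generators
is $\lb{S_3}{S_3}=\hbar^2\lambda$.

d). For the torus let $\varrho=\sqrt{S_1^2+S_2^2}$, $\Omega=\{\varrho>0\}$ and
$F=\frac12((\varrho-a)^2+S_3^2)$. In the radial, angular and vertical
directions $G$ is diagonal, with entries $1-a/\varrho$, $1$, $1-a/\varrho$.
Theorem 3 quantizes the current tori $0<2c<a^2$.

e). Let $F=\frac13(S_1^3+S_2^3+S_3^3)+bS_1S_2S_3$ with $b^3\ne-1$. The
associative quantizations of this bracket are the three dimensional Sklyanin
algebras, see \cite{EG}. For the currents we obtain, up to $O(\hbar^3)$ and
cyclic permutations,
\begin{align*}
\lb{S_1}{S_2}&=\hbar\,(S_3^2+bS_1S_2)+
\hbar^2\big(\lambda+\tfrac12\partial\big)(b^2S_1S_2-2bS_3^2)\,,\\
\lb{S_1}{S_1}&=\hbar^2\big(\lambda+\tfrac12\partial\big)(4S_2S_3-b^2S_1^2)\,.
\end{align*}
The center is given by Theorem 4. Theorem 3 applies to all level surfaces,
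including the singular cone $F=0$ over an elliptic curve.

\section{Conclusion and Remarks}

For a one dimensional parameter space, the correspondence between 2-D current
manifolds and Poisson current algebras with three generators has a quantum
version valid for every defining function. The quantum algebra exists to all
orders in $\hbar$, it is given by a universal local formula, and the equation
of the surface becomes a central constraint. In contrast with the example of
\cite{Kh}, no anomaly arises in this class.

Our results are formal in $\hbar$, except in the terminating cases of section
6. We have not proved that the $B_k$ with $k\ge2$ are unique, and we make no
claim about unitary representations or about $\dim N>1$. It would also be
interesting to know whether the brackets
$\pb{S_i}{S_j}=\epsilon_{ijk}f_k$ that satisfy the Jacobi identity, but not
the condition $\partial_if_j=\partial_jf_i$, can always be quantized.

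\end{document}
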